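\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\itm}[2]{\par\noindent{\rm\bf(\ref{#1}.#2)}}

\title[Differentiability of intrinsically Lipschitz sections]{Differentiability of intrinsically Lipschitz sections in Carnot groups}
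\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask when Rademacher's theorem holds for intrinsically Lipschitz sections of the quotient of a Carnot group by a horizontal subgroup $V$. For $\dim V=2$ and groups of step two we give the complete answer: it holds if and only if only finitely many complements of $V$ share any given Lie algebra cohomology class. This condition is necessary in every step. In particular, Rademacher's theorem fails in the complex Heisenberg group.

In every step and codimension, we prove that graphs with small constant over a Carnot subgroup are differentiable almost everywhere. If all complements of $V$ are Carnot subgroups, smallness can be dropped when $\dim V\leq2$, but in general not when $\dim V\geq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Intrinsically Lipschitz graphs were introduced by Franchi, Serapioni, and Serra Cassano as building blocks for rectifiable sets in Carnot groups, see \cite{FSSC,FS}. Di Donato and Le Donne \cite{DLD} described them as images of sections of a quotient map, and showed that their compactness and Ahlfors regularity are metric facts. A theory of rectifiability needs one more property, which depends on the algebra of the group: the graphs should have a tangent subgroup almost everywhere.

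For graphs in a product of two Carnot groups this is Pansu's theorem \cite{Pansu}. It was then proved in codimension one for Heisenberg groups \cite{FSSC} and for a class containing all groups of step two \cite{FMS}, and for maps with normal target \cite{AM}. Vittone \cite{Vittone} proved it in Heisenberg groups in every codimension. On the other hand, Julia, Nicolussi Golo, and Vittone \cite{JNGV} found nowhere differentiable graphs, for instance of codimension two in $\HH^1\times\R$, using a direction of the target that commutes with the domain. To our knowledge, no criterion separating the two behaviours was known.

In this article we give such a criterion in codimension two, and we show that a new phenomenon appears in codimension three. Let $G$ be a Carnot group with Carnot-Carath\'eodory distance $d$ and dilations $\delta_r$. We identify $G$ with its Lie algebra $\g=\g_1\oplus\dots\oplus\g_s$ and put $\|g\|:=d(1,g)$. Let $V$ be a {\em horizontal subgroup} of dimension $k\geq1$, i.e., a subspace of $\g_1$ with $[V,V]=0$, and let $\pi:G\to Y:=G/V$ be the quotient map. A {\em slope} is a linear projection $A$ of $\g_1$ onto $V$. Slopes form an affine space $\cA$, which parametrizes the homogeneous subgroups complementary to $V$:
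$$W_A:=E_A\oplus[\g,\g],\qquad\text{where } E_A:=\ker A.$$
We denote by $\h_A$ the Lie algebra generated by $E_A$. If $\h_A=W_A$, we say that $W_A$ is a {\em Carnot subgroup}.

\begin{defi}\label{def_main}
A {\em graph} is the image $\Gamma$ of a continuous section $\phi:Y\to G$ of $\pi$. It is {\em intrinsically $L$-Lipschitz} if
$$d(p,q)\leq L\,d(p,qV),\qquad\forall p,q\in\Gamma.$$
It is {\em differentiable} at $y\in Y$ if, as $r\to0$, the graphs $\delta_{1/r}(\phi(y)^{-1}\Gamma)$ converge to some $W_A$, locally uniformly as sections. The pair $(G,V)$ has the {\em Rademacher property} if every intrinsically Lipschitz graph is differentiable at almost every $y\in Y$.
\end{defi}

These are the usual intrinsically Lipschitz graphs of maps $W_A\to V$, see \cite[Proposition~1.6]{DLD}, and their codimension is $k$. Partially defined graphs extend to entire ones \cite[Theorem~1.5]{Vittone}, so the Rademacher property covers them too.

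Suppose that $k=2$ and identify $V$ with $\R^2$, so that a slope is a pair of covectors $A=(A_1,A_2)$. Let $Z$ be the kernel of the bracket $\Lambda^2\g_1\to\g_2$. Its annihilator is
$$\cI:=\{\lambda\circ[\cdot,\cdot]:\lambda\in\g_2^*\}\subset\Lambda^2\g_1^*.$$
We define the {\em class} of $A$ as
\begin{equation}\label{class}
[A]:=A_1\wedge A_2 \bmod \cI\ \in\ \Lambda^2\g_1^*/\cI=Z^*.
\end{equation}
This is the class in $H^2(\g)$ of the conormal $2$-form of $W_A$. The map $A\mapsto[A]$ is an explicit polynomial map of degree at most two.

\begin{theorem}[The Rademacher property in codimension two]\label{thm1}
Let $V$ be a two-dimensional horizontal subgroup of a Carnot group $G$.
\itm{thm1}{i} If $(G,V)$ has the Rademacher property, then all fibers of the map $A\mapsto[A]$ are finite.
\itm{thm1}{ii} The converse holds if $G$ has step two. More generally, it holds if
\begin{equation}\label{third}
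[\g,[\g,\g]]\subset\h_A,\qquad\forall A\in\cA.
\end{equation}
\end{theorem}

In $\HH^2$ the fibers have at most two points, while in $\HH^1\times\R$ they contain lines. This accounts for the opposite results of \cite{Vittone} and \cite{JNGV} in codimension two. Fibers may also be circles. This happens in the complex Heisenberg group $\HH^1_\CC$, of real dimension six, which has no central horizontal direction. In step two, every failure involves one of these two groups.

\begin{coroll}[The two obstructions]\label{cor1}
\leavevmode
\itm{cor1}{i} In $\HH^1\times\R$ and in $\HH^1_\CC$, the Rademacher property fails for every two-dimensional horizontal subgroup.
\itm{cor1}{ii} If $G$ has step two and has neither of these groups as a Carnot quotient, then the Rademacher property holds for every two-dimensional horizontal subgroup.
\end{coroll}

We turn to arbitrary codimension. In Pansu's theorem the domain is a Carnot group, and one may expect that this assumption suffices for intrinsic graphs as well. It does if the constant is small.

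\begin{theorem}[Graphs over Carnot subgroups, after Pansu]\label{thm2}
Let $V$ be a horizontal subgroup of a Carnot group $G$, and let $W$ be a complementary Carnot subgroup. There is $\eps>0$ such that every graph $\Gamma$ satisfying
\begin{equation}\label{small}
\|v\|\leq\eps\|w\|\qquad\text{whenever } p,q\in\Gamma,\ p^{-1}q=wv,\ w\in W,\ v\in V,
\end{equation}
is differentiable almost everywhere.
\end{theorem}

A graph with large constant can be tangent to any complement of $V$. The natural assumption is then that all complements are Carnot subgroups, as in the hypergenerated groups of \cite{LNPV}. Whether this suffices depends on the codimension.

\begin{theorem}[Large constants]\label{thm3}
Consider the pairs $(G,V)$, of any step, for which every $W_A$ is a Carnot subgroup.
\itm{thm3}{i} If $k\leq2$, every such pair has the Rademacher property.
\itm{thm3}{ii} For each $k\geq3$, some such pair, of step two, does not have it.
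\end{theorem}

Thus there are splittings for which Rademacher's theorem is true for small Lipschitz constants and false for large ones. We do not have a classification for $k\geq3$, and we do not know whether \eqref{third} can be removed from Theorem~\ref{thm1}.

Let us comment on the proofs. As in \cite{Vittone}, we attach a closed current to the graph and blow it up at a Lebesgue point. In a general group the resulting equations are not explicit. We only extract from them one noncharacteristic operator for each relevant covector. The theorems of Holmgren and Bony then restrict the conormals of a blow-up $\Gamma$, and we apply this to the difference set $\Gamma^{-1}\Gamma$. The counterexamples superpose perturbations at rapidly decreasing scales, as do the surfaces of Naor and Young \cite{NY}. We organize the construction by adapting Morrey's quasiconvexity and relaxation, see \cite{Dac}. The new effect is that a small loop in $V$, run along a vertical direction, changes the mean slope of a graph. Theorem~\ref{thm2} rests on a square estimate for $\beta$-numbers, of the kind proved for hypersurfaces of Heisenberg groups in \cite{CLY}.

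The paper is divided as follows. \textbf{Section~\ref{sec2}} collects basic facts on graphs and their slopes. In \textbf{Section~\ref{sec3}} we prove (\ref{thm1}.ii). \textbf{Section~\ref{sec4}} contains a general construction of non-differentiable graphs and the proof of (\ref{thm1}.i). \textbf{Section~\ref{sec5}} is devoted to Theorem~\ref{thm2}. In \textbf{Section~\ref{sec6}} we apply these results to particular groups, proving Corollary~\ref{cor1} and Theorem~\ref{thm3}.

\section{Graphs and their slopes}\label{sec2}

\subsection{Preliminaries}
We extend the scalar product of $\g_1$ to $\g$ and fix an orthonormal basis $v_1,\dots,v_k$ of $V$. We write $Q$ for the homogeneous dimension, $z:G\to\g_1$ for the projection, and $X_e$ for the left-invariant vector field of $e\in\g$. Covectors on $G$ are identified with elements of $\g^*$ by left translation, and $d_Hu:=du|_{\g_1}$. A difference of two slopes is a linear map $\g_1/V\to V$. A {\em plane} is a coset of some $W_A$.

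For a section $\phi$ and a map $\psi:Y\to V$, we denote by $\phi+\psi$ the section $y\mapsto\phi(y)\psi(y)$. In this way, differences and affine combinations of sections make sense.

The group $G$ and the dilations act on $Y$, and $Y$ has a $G$-invariant measure $dy$. The map $\pi$ identifies each $W_A$ with $Y$, and a Haar measure of $W_A$ with $dy$. By invariance, $|\pi(B(p,r))|$ is a constant multiple of $r^{Q-k}$. For a graph $\Gamma=\phi(Y)$ we put $\mu_\Gamma:=\phi_*dy$. We use two facts from \cite[Theorem~1.2 and Section~2.6]{DLD}. First, the intrinsically $L$-Lipschitz graphs through $1$ form a compact set. Second, every intrinsically $L$-Lipschitz graph satisfies
\begin{equation}\label{balls}
\pi(B(p,r/L))\subset\pi(B(p,r)\cap\Gamma)\subset\pi(B(p,r)),\qquad\forall p\in\Gamma,\ r>0.
\end{equation}
Hence $\mu_\Gamma$ is Ahlfors $(Q-k)$-regular on $\Gamma$, and Lebesgue's differentiation theorem holds for it.

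A {\em blow-up} of $\Gamma$ at $y$ is a limit of $\delta_{1/r_n}(\phi(y)^{-1}\Gamma)$ with $r_n\to0$. For an intrinsically Lipschitz graph, the blow-ups at $y$ form a connected set, being the limit set of a continuous curve in a compact metrizable space.

The least intrinsic Lipschitz constant of $\Gamma$ is
$$\Lip(\Gamma)=\sup\{\kappa(p^{-1}q):p,q\in\Gamma,\ p\neq q\},\qquad\kappa(g):=\|g\|/d(1,gV).$$
The function $\kappa:G\setminus\{1\}\to[1,\infty]$ is continuous, dilation invariant, and infinite exactly on $V\setminus\{1\}$. In particular, a set of slopes $A$ is bounded if and only if the numbers $\Lip(W_A)$ are bounded.

\subsection{Smooth graphs}
Let $\phi$ be a smooth section with image $\Gamma$. Define $F:G\to V$ by $g=\phi(\pi(g))F(g)$. Then $\Gamma=\{F=0\}$ and $F(gv)=F(g)+v$. The {\em slope of $\Gamma$} is
$$A_\Gamma(y):=d_HF(\phi(y))\in\cA.$$
As $r\to0$, the maps $g\mapsto r^{-1}F(\phi(y)\delta_rg)$ converge smoothly to $A_\Gamma(y)\circ z$. So the rescaled graphs converge in $C^1_{\rm loc}$ to $W_{A_\Gamma(y)}$, locally uniformly in $y$. It follows that $\Lip(W_{A_\Gamma(y)})\leq\Lip(\Gamma)$.

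For a smooth $\psi:W_A\to V$, let $\Gamma_{A,\psi}:=\{w\psi(w):w\in W_A\}$, and denote its slope by $A_\psi$. Put $\|\psi\|_A:=\sup(|\psi|+|d\psi|)$, where the full differential is measured in the left-invariant Riemannian metric of $W_A$.

\begin{lem}\label{lem_slope}
We have
\begin{equation}\label{slope}
A_\psi e=-X_{\Ad_\psi e}\psi,\qquad\forall e\in E_A.
\end{equation}
As $\|\psi\|_A\to0$, we have $\sup|A_\psi-A|\to0$ and $\Lip(\Gamma_{A,\psi})\leq\Lip(W_A)+o(1)$, uniformly for $A$ in bounded sets.
\end{lem}

\begin{proof}
Here $F(wv)=v-\psi(w)$ and $wv\exp(te)=w\exp(t\Ad_ve)v$. This gives \eqref{slope} and the convergence of the slopes. If $p=w\psi(w)$ and $q=w'\psi(w')$, then $p^{-1}q=uv$ with
$$u=\psi(w)^{-1}w^{-1}w'\psi(w)\in W_A,\qquad v=\psi(w')-\psi(w).$$
Assume $\|\psi\|_A\leq1$. If $\|u\|\leq1$, the Riemannian distance from $w$ to $w'$ in $W_A$ is at most $C\|u\|$. If $\|u\|>1$, we use $|v|\leq2\|\psi\|_A$. In both cases $|v|\leq C\|\psi\|_A\|u\|$, and we conclude by the continuity and homogeneity of $\kappa$.
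\end{proof}

\section{A Rademacher theorem in codimension two}\label{sec3}

In this section $k=2$ and we prove (\ref{thm1}.ii). Notice that $v_1\wedge v_2\in Z$.

\subsection{Graphs of constant class}
Let $\cU$ be the algebra of left-invariant differential operators on $G$. Consider the complex of left $\cU$-modules
\begin{equation}\label{complex}
\cU\otimes Z\xrightarrow{\ \partial\ }\cU\otimes\g_1\xrightarrow{\ \partial\ }\cU,
\end{equation}
where $\partial(P\otimes e\wedge e'):=PX_e\otimes e'-PX_{e'}\otimes e$ and $\partial(P\otimes e):=PX_e$.

\begin{defi}
A $Z^*$-valued distribution $T$ on $G$ is {\em closed} if $\sum_\alpha P_\alpha(T(\zeta_\alpha))=0$ for every $\sum_\alpha P_\alpha\otimes\zeta_\alpha\in\cU\otimes Z$ in the kernel of $\partial$. A graph $\Gamma$ has {\em constant class} $\xi\in Z^*$ if $\xi(v_1\wedge v_2)=1$ and $\xi\mu_\Gamma$ is closed.
\end{defi}

Both properties are preserved by left translations, dilations, and limits.

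\begin{prop}\label{prop_blowup}
Let $\Gamma$ be an intrinsically Lipschitz graph. For almost every $y\in Y$ there is $\xi\in Z^*$ such that all blow-ups of $\Gamma$ at $y$ have constant class $\xi$.
\end{prop}

\begin{proof}
Assume first that $\Gamma=\{F=0\}$ is smooth. The pull-back under $F$ of the Dirac mass at $0\in V$, seen as a $2$-form, is $\alpha=\mu_\Gamma\,dF_1\wedge dF_2$. Since $d\alpha=0$, we have $\alpha=db$ for a $1$-form $b$ with distributional coefficients. For $\zeta=\sum_ie_i\wedge e_i'\in Z$ the bracket terms cancel, and
$$[A_\Gamma](\zeta)\,\mu_\Gamma=\alpha(\zeta)=\sum_i\big(X_{e_i}b(e_i')-X_{e_i'}b(e_i)\big).$$
Hence $[A_\Gamma]\mu_\Gamma$ is closed.

In general, $\Gamma$ is a uniform limit of smooth graphs $\Gamma_n$ with $\sup_n\Lip(\Gamma_n)<\infty$, by \cite[Theorem~1.6]{Vittone}. Their slopes are uniformly bounded, so a subsequence of $[A_{\Gamma_n}]$ converges weakly$^*$ to some $\Xi\in L^\infty(Y;Z^*)$. Then $\Xi(v_1\wedge v_2)=1$ and $(\Xi\circ\pi)\mu_\Gamma$ is closed. Let $\phi(y)$ be a Lebesgue point of $\Xi\circ\pi$, and let $\Gamma'$ be a blow-up at $y$. The corresponding rescalings of $(\Xi\circ\pi)\mu_\Gamma$ converge to $\Xi(y)\mu_{\Gamma'}$, which is therefore closed.
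\end{proof}

Fix $\xi\in Z^*$ with $\xi(v_1\wedge v_2)=1$. We say that $a\in\g_1^*\setminus\{0\}$ is {\em characteristic} if there is $b\in\g_1^*$ such that $a\wedge b\neq0$ and $(a\wedge b)|_Z\in\R\xi$.

\begin{lem}\label{lem_operator}
Let $\lambda\in\g^*$ be such that $a:=\lambda|_{\g_1}$ is nonzero and not characteristic. There is $P\in\cU$, with principal symbol nonzero at $\lambda$, such that $P\mu_\Gamma=0$ for every graph $\Gamma$ of constant class $\xi$. The dilation-homogeneous components of $P$ also annihilate these measures.
\end{lem}

\begin{proof}
Replace $Z$ by $Z_\xi:=\ker\xi$ in \eqref{complex}, and let $H$ be the homology in the middle. Filter $\cU$ by order, so that its associated graded ring is the ring $S$ of polynomials on $\g^*$. Evaluating the symbol complex $S\otimes Z_\xi\to S\otimes\g_1\to S$ at $\lambda$ gives
$$Z_\xi\xrightarrow{\ \iota_a\ }\g_1\xrightarrow{\ a\ }\R.$$
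This sequence is exact, because a covector $b$ vanishing on $\iota_aZ_\xi$ satisfies $(a\wedge b)|_Z\in\R\xi$ and so is a multiple of $a$. The last map is onto. By Nakayama's lemma, $\lambda$ is not in the support of the homology of the symbol complex. For the induced filtration, $\operatorname{gr}H$ is a subquotient of this homology. So $\lambda$ is not in the support of $\operatorname{gr}H$, which is the characteristic variety of $H$.

The characteristic variety of a finitely generated $\cU$-module is independent of the good filtration, and it contains that of every submodule \cite[Appendix~D]{HTT}. Apply this to the submodule $\cU/J\subset H$ generated by the class of $\partial(1\otimes v_1\wedge v_2)$, where $J$ is the annihilator of this class. Its characteristic variety is the common zero set of the principal symbols of $J$. So some $P\in J$ has principal symbol nonzero at $\lambda$.

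By definition of $J$, there is $R\in\cU\otimes Z_\xi$ with $\partial(P\otimes v_1\wedge v_2-R)=0$. If $\xi\mu_\Gamma$ is closed, this gives $P\mu_\Gamma=0$. The last claim holds because $J$ is dilation invariant.
\end{proof}

\subsection{Consequences of the finiteness of the fibers}

\begin{lem}\label{lem_finite}
Assume that the map $A\mapsto[A]$ has finite fibers, and let $\omega\in\cI\setminus\{0\}$.
\begin{itemize}
\item[(i)] One cannot write $\omega=a\wedge b$ with $a|_V\neq0$.
\item[(ii)] If $A\neq A'$ and $[A]=[A']$, then $\omega$ does not vanish on both $E_A$ and $E_{A'}$.
\end{itemize}
\end{lem}

\begin{proof}
(i). Since $\omega|_V=0$, after subtracting a multiple of $a$ from $b$ we have $b|_V=0$. In a suitable basis of $V$ there is a slope of the form $(a,A_2)$. Then all slopes $(a,A_2+tb)$, $t\in\R$, have the same class.

(ii). Put $B:=A'-A$. If $B$ had rank one, then $[A+tB]$ would be affine in $t$, hence constant. So $B_1\wedge B_2\neq0$. Suppose that $\omega$ vanishes on $E_A$ and $E_{A'}$. As it vanishes on $E_A$ and on $V$, we have $\omega=D_1\wedge A_2+A_1\wedge D_2$ for some $D:\g_1/V\to V$. On $E_{A'}$ we have $A=-B$, and therefore $D_1\wedge B_2+B_1\wedge D_2=0$. By Cartan's lemma, $D=MB$ for a nonzero traceless $2\times2$ matrix $M$.

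The equality $[A']=[A]$ says that $B_1\wedge A_2+A_1\wedge B_2\equiv-B_1\wedge B_2$ modulo $\cI$. Hence
$$[A+(sI+tM)B]=[A]+(s^2-s+t^2\det M)\,(B_1\wedge B_2)|_Z.$$
The conic $s^2-s+t^2\det M=0$ is infinite, and so is the fiber of $[A]$. This is a contradiction.
\end{proof}

\subsection{A Liouville theorem}
Let $K$ be a relatively closed subset of an open set $\Omega\subset G$. A {\em conormal} of $K$ is a covector $\pm du(p)\neq0$, where $u\in C^2$ and $u|_K$ has a local maximum at $p\in K$. We use three classical results, see \cite{Bony} and \cite[Sections~8.5 and 8.6]{Hormander}.
\begin{itemize}
\item[(H1)] (Holmgren) If $P\mu=0$ and $P$ has analytic coefficients, then the principal symbol of $P$ vanishes on the conormals of the support of $\mu$.
\item[(H2)] (Bony, H\"ormander) If two smooth functions on $T^*\Omega$ vanish on the conormals of $K$, then so does their Poisson bracket.
\item[(H3)] (Bony) If all conormals of $K$ annihilate a smooth vector field, then its flow in $\Omega$ preserves $K$.
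\end{itemize}

\begin{prop}\label{prop_Liouville}
Assume \eqref{third} and that the map $A\mapsto[A]$ has finite fibers. Then every intrinsically Lipschitz graph $\Gamma$ of constant class $\xi$ is a coset of some $W_A$ with $[A]=\xi$.
\end{prop}

\begin{proof}
Let $A^1,\dots,A^l$ be the slopes of class $\xi$. Write $E_i:=E_{A^i}$ and $\h_i:=\h_{A^i}$. We first observe that
\begin{equation}\label{charset}
\text{every characteristic covector vanishes on $V$ or on some $E_i$.}
\end{equation}
Indeed, let $a\wedge b\neq0$ and $(a\wedge b)|_Z=t\xi$. If $t=0$, then $a|_V=0$ by Lemma~\ref{lem_finite}(i). If $t\neq0$, then $t^{-1}a\wedge b=A_1\wedge A_2$ for a slope $A$ of class $\xi$, and $a$ vanishes on $E_A$.

{\em Step 1: every conormal of $\Gamma$ annihilates some $\h_i$.} Let $\lambda$ be a conormal at $p$ and $a:=\lambda|_{\g_1}$. Then $a\circ z$ has constant sign on each blow-up at $p$. Blow-ups are graphs, so this excludes the case $a\neq0$, $a|_V=0$. By Lemma~\ref{lem_operator}, (H1), and \eqref{charset}, either $a=0$ or $a$ vanishes on some $E_i$. In particular $l\geq1$, since otherwise (H3) would give $\Gamma=G$.

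Let $\Sigma\subset\g^*$ be the Zariski closure of the set of conormals. By (H2), its ideal is closed under the Lie-Poisson bracket. The same holds for the ideal of each irreducible component $\Sigma'$. To see this, take a polynomial $h$ that vanishes on the other components but not on $\Sigma'$. If $f_1,f_2$ vanish on $\Sigma'$, then $0=\{hf_1,hf_2\}=h^2\{f_1,f_2\}$ on $\Sigma'$. By irreducibility, the ideal of $\Sigma'$ contains some $E_i$, seen as a space of linear functions on $\g^*$. Hence it contains $\h_i$.

{\em Step 2: $\Gamma$ is invariant under $[G,G]$.} Let $D$ be the union of all intrinsically $\Lip(\Gamma)$-Lipschitz graphs of constant class $\xi$ that contain $1$. By compactness, $D$ is closed. Moreover $D\cap V=\{1\}$, and $D$ contains $p^{-1}q$ whenever $p,q$ lie on $\Gamma$ or on one of these graphs. Consider the $[G,G]$-invariant open set
$$\Omega:=\{g\in G:z(g)\notin E_1\cup\dots\cup E_l\}.$$
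Suppose that $u|_D$ has a local maximum at $g\in D\cap\Omega$, with $\lambda:=du(g)\neq0$. Take one of the above graphs $\Gamma'$ containing $1$ and $g$. On $\Gamma'$, the function $u$ has a local maximum at $g$, and the function $p\mapsto u(p^{-1}g)$ has a local maximum at $1$. Step 1, applied to $\Gamma'$, gives $i,j$ such that
$$\lambda|_{\h_i}=0\qquad\text{and}\qquad(\lambda\circ\Ad_{g^{-1}})|_{\h_j}=0.$$
By \eqref{third}, $\lambda$ vanishes on $[\g,[\g,\g]]$. So the form $\omega:=\lambda\circ[\cdot,\cdot]\in\cI$ vanishes on $E_i$ and on $E_j$, and
$$\lambda(e)=\omega(z(g),e),\qquad\forall e\in E_j.$$
If $i\neq j$, then $\omega=0$ by Lemma~\ref{lem_finite}(ii). If $i=j$, then $\omega$ vanishes on the hyperplane $E_i\oplus\R z(g)$, which does not contain $V$. Then $\omega=0$ by Lemma~\ref{lem_finite}(i). In both cases $\lambda$ annihilates $[\g,\g]$.

By (H3), the set $D\cap\Omega$ is $[G,G]$-invariant. Every $v\in V\setminus\{1\}$ lies in $\Omega\setminus D$, so $D$ misses $[G,G]v$. Now let $p\in\Gamma$ and $c\in[G,G]$. There is $v\in V$ with $pcv\in\Gamma$. Then $cv\in D$, hence $v=1$ and $pc\in\Gamma$.

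{\em Step 3: $\Gamma$ is a plane.} By Step 2, $\Gamma$ is the preimage under $z$ of the graph of a Euclidean Lipschitz map $f:E_1\to V$. Up to a constant, $\mu_\Gamma$ is the pull-back of the measure $\bar\mu$ on $\g_1$ obtained by pushing forward Lebesgue measure under $x\mapsto x+f(x)$.

Let $a\in\g_1^*$ be nonzero and not characteristic, and extend it by zero on $[\g,\g]$. Let $P$ be given by Lemma~\ref{lem_operator}, of order $n$. Its dilation-homogeneous component of degree $n$ acts on functions of $z$ as a homogeneous operator with constant coefficients, whose symbol is nonzero at $a$. Thus $a$ is not in the support of the Fourier transform of the tempered measure $\bar\mu$.

Fix $e\in E_1$ and put $e_i:=e-A^ie\in E_i$. By \eqref{charset}, the polynomial $a(v_1)\prod_ia(e_i)$ vanishes on that support. Tempered distributions have finite order, so for some $M\geq2$ we get
$$\partial_{v_1}^M\partial_{e_1}^M\cdots\partial_{e_l}^M\bar\mu=0.$$
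The support of $\bar\mu$ projects properly onto $E_1$, so we may drop the factor $\partial_{v_1}^M$. For the same reason we may test the equation with $x+v\mapsto\chi(x)v$, where $\chi\in C^\infty_c(E_1)$. Expanding $\partial_{e_i}=\partial_e-\partial_{A^ie}$ and using $\int\partial_e^{Ml-1}\chi=0$, we find $\partial_e^{Ml}f=0$. So the Lipschitz map $f$ is polynomial, hence affine, along every line. Therefore $\Gamma$ is a coset of some $W_A$. By Step 1, each covector that vanishes on $E_A$ vanishes on some $E_i$. This forces $A\in\{A^1,\dots,A^l\}$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{thm1}.ii)}]
By Propositions~\ref{prop_blowup} and \ref{prop_Liouville}, at almost every point all blow-ups belong to a finite set of subgroups $W_A$. The set of blow-ups is connected, so it has only one element.
\end{proof}

\section{Construction of non-differentiable graphs}\label{sec4}

In this section $k$ is arbitrary, except in the last subsection, and $U\subset\cA$ is a bounded open set.

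\subsection{Quasiconvex functions}

\begin{defi}
A bounded upper semicontinuous function $f:U\to\R$ is {\em quasiconvex} if for every $A\in U$ there is $\eps>0$ such that
\begin{equation}\label{qc}
\int_Y\big(f(A_\psi)-f(A)\big)\,dy\geq0,\qquad\forall\psi\in C_c^\infty(Y;V)\text{ with }\|\psi\|_A<\eps.
\end{equation}
\end{defi}

\begin{lem}\label{lem_periodic}
Let $f$ be quasiconvex and $A\in U$.
\begin{itemize}
\item[(i)] Let $\tau:W_A\to\R$ be a nonzero homomorphism that is homogeneous of some degree. Let $\gamma:\R\to V$ be smooth and periodic, with sufficiently small $C^1$ norm. Then $A_{\gamma\circ\tau}$ is a periodic function of $\tau$, and $f(A)$ is at most the mean of $f(A_{\gamma\circ\tau})$ over a period.
\item[(ii)] The function $f$ is convex on every segment in $U$ whose direction has rank one. It is locally Lipschitz, with constants depending only on $\sup|f|$ and on the distance to $\partial U$.
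\end{itemize}
\end{lem}

\begin{proof}
(i). Left-invariant derivatives of $\tau$ are constant, so periodicity follows from \eqref{slope}. Apply \eqref{qc} to $(\chi\circ\delta_{1/R})\,(\gamma\circ\tau)$, where $0\leq\chi\leq1$ is a cut-off function. Divide by $R^{Q-k}$ and let $R\to\infty$. Finally, let the relative measure of the interior of $\{\chi=1\}$ in the support of $\chi$ tend to $1$.

(ii). Let $\ell\in(\g_1/V)^*\setminus\{0\}$ and $v\in V$. Take $\tau=\ell\circ z$, and take $\gamma$ with $\gamma'=tv$ and $\gamma'=-tv$ on nearly half a period each. By \eqref{slope} and (i),
$$2f(A)\leq f(A+tv\otimes\ell)+f(A-tv\otimes\ell)$$
for small $t$. Together with upper semicontinuity, this gives convexity on segments. The Lipschitz bound holds for all bounded separately convex functions.
\end{proof}

\subsection{Relaxation}
Put $L:=2+\sup_{A\in U}\Lip(W_A)$. A smooth graph $\Gamma$ is {\em admissible} if $A_\Gamma$ takes values in $U$ and $\Lip(\Gamma)<L$. The second condition is needed because a bound on the slope need not control the Lipschitz constant.

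\begin{prop}\label{prop_relax}
Let $f_0:U\to[0,1]$ be continuous. There is a quasiconvex function $f$, with $0\leq f\leq f_0$, that has the following property.
\begin{itemize}
\item[$(*)$] For every admissible $\Gamma=\phi(Y)$, every bounded open $O\subset Y$, and every $\eps>0$, there is an admissible $\Gamma'=\phi'(Y)$ such that $\phi'-\phi$ has compact support in $O$, $|\phi'-\phi|<\eps$, and
$$\int_Of_0(A_{\Gamma'})\,dy\leq\int_Of(A_\Gamma)\,dy+\eps.$$
\end{itemize}
\end{prop}

\begin{proof}
Let $\cH$ be the set of bounded continuous functions on $U$ that satisfy $(*)$ in place of $f$. It contains $f_0$, and testing on planes shows that its elements are nonnegative. If $h_1,h_2\in\cH$, then $\min(h_1,h_2)\in\cH$. Indeed, choose a small $t>0$ such that $\{(h_1-h_2)(A_\Gamma)=t\}$ is null in $O$. Then use $h_1$ on the open set where $(h_1-h_2)(A_\Gamma)<t$, and afterwards use $h_2$ on the open set where the opposite inequality holds.

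Consequently $f:=\inf\cH$ is the limit of a decreasing sequence in $\cH$. It is upper semicontinuous, and it satisfies $(*)$ by monotone convergence. It remains to prove that $f$ is quasiconvex.

Fix $A\in U$. By Lemma~\ref{lem_slope} there is $\eps_0>0$ with this property: if $|A'-A|<\eps_0$ and $\|\psi\|_{A'}<\eps_0$, then $\Lip(\Gamma_{A',\psi})\leq L-1$ and $A'_\psi$ lies in a fixed compact subset of $U$. Suppose that some $\psi\in C^\infty_c(Y;V)$ with $\|\psi\|_A<\eps_0$ makes the integral in \eqref{qc} less than $-2\eta$, with $\eta>0$. Choose $\rho$ so that $\psi$ is supported in $\pi(B(1,\rho))$. A constant $c>0$, depending only on $G$, $V$, $L$, and $\rho$, will appear below. Choose $h\in\cH$ with $h(A)<f(A)+c\eta$, and a small open ball $N$ around $A$, so that
\begin{equation}\label{gain}
\|\psi\|_{A'}<\eps_0\quad\text{and}\quad\int_Y\big(h(A'_\psi)-h(A')\big)\,dy<-2\eta,\qquad\forall A'\in\overline N.
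\end{equation}

Let $\Gamma$ and $O$ be as in $(*)$, and put $O':=\{y\in O:A_\Gamma(y)\in N\}$. Take a compact $K\subset O'$ with $|K|\geq|O'|/2$. For small $r>0$, let $p_1,\dots,p_n$ be a maximal $3L\rho r$-separated subset of $\phi(K)$. The sets $\pi(B(p_i,3L\rho r))$ cover $K$, so $nr^{Q-k}\geq c|O'|$. Let $\Gamma_r$ be the image of the section
$$\phi_r(y):=\phi(y)+\sum_ir\,\psi\big(\delta_{1/r}(p_i^{-1}y)\big).$$
By \eqref{balls}, the summands have disjoint supports, which lie in $O'$ when $r$ is small.

Rescale $\Gamma_r$ by $1/r$ at any of the points $p_i$, and let $r\to0$. Along a subsequence, the rescaled graphs converge in $C^1_{\rm loc}$ to some $\Gamma_{A',\Psi}$. Here $A'\in\overline N$, and $\Psi$ is a sum of $W_{A'}$-translates of $\psi$ with disjoint supports, so that $\|\Psi\|_{A'}<\eps_0$. Hence, for small $r$, the slope of $\Gamma_r$ lies in $U$, and \eqref{gain} gives
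\begin{equation}\label{gain2}
\int_Oh(A_{\Gamma_r})\,dy\leq\int_Oh(A_\Gamma)\,dy-\eta nr^{Q-k}\leq\int_Oh(A_\Gamma)\,dy-c\eta|O'|.
\end{equation}

We claim that $\limsup_{r\to0}\Lip(\Gamma_r)\leq\max\{\Lip(\Gamma),L-1\}$. Take distinct $p,q\in\Gamma_r$ along a sequence $r\to0$, and pass to subsequences. Each point has been moved by $O(r)$. So if $d(p,q)/r\to\infty$, or if neither point has been moved, the limit of $\kappa(p^{-1}q)$ is at most $\Lip(\Gamma)$. Otherwise both points are within $O(r)$ of some $p_i$, and we rescale as above. If the rescaled points have distinct limits, these lie on $\Gamma_{A',\Psi}$. If they have the same limit, then by $C^1$ convergence $\delta_{1/d(p,q)}(p^{-1}q)$ tends to a point of a tangent subgroup of $\Gamma_{A',\Psi}$. In both cases the limit of $\kappa(p^{-1}q)$ is at most $L-1$. This proves the claim.

So $\Gamma_r$ is admissible for small $r$, and we can apply to it property $(*)$ of $h$. In view of \eqref{gain2}, we obtain $h-c\eta\chi\in\cH$ for every continuous $\chi:U\to[0,1]$ supported in $N$. Taking $\chi(A)=1$ contradicts $h(A)<f(A)+c\eta$.
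\end{proof}

\subsection{A criterion for non-differentiability}

\begin{prop}\label{prop_criterion}
Suppose that there are distinct $A^0,A^1\in U$ such that $f(A^0)=f(A^1)$ for every quasiconvex $f$ on $U$. Then $(G,V)$ does not have the Rademacher property.
\end{prop}

\begin{proof}
Let $\Theta$ be the supremum of all quasiconvex $f:U\to[0,1]$ that vanish at $A^0$ and $A^1$. It is continuous by Lemma~\ref{lem_periodic}(ii). With $\rho:=|A^0-A^1|/3$, put
$$\Theta_i(A):=\max\big\{\Theta(A),\min\{1,|A-A^i|/\rho\}\big\},\qquad i=0,1.$$
Apply Proposition~\ref{prop_relax} with $f_0=\Theta_i$. The resulting quasiconvex function vanishes at $A^i$, hence at both points. Therefore it is at most $\Theta$.

Fix a bounded open $O\subset Y$ of measure $1$. Starting from $\Gamma_0:=W_{A^0}$, we find admissible graphs $\Gamma_j=\phi_j(Y)$ such that
$$\int_O\Theta_i(A_{\Gamma_j})\,dy\leq\int_O\Theta(A_{\Gamma_{j-1}})\,dy+2^{-j-2},\qquad i\equiv j\bmod 2.$$
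Since $\Theta\leq\Theta_i$ and $\Theta(A^0)=0$, all these integrals are at most $1/4$. So the set $O_j:=\{y\in O:|A_{\Gamma_j}(y)-A^i|<\rho\}$ has measure at least $3/4$.

After constructing $\Gamma_j$, choose $r_j<1/j$ such that, for all $y\in\overline O$, the sections with images $\delta_{1/r_j}(\phi_j(y)^{-1}\Gamma_j)$ and $W_{A_{\Gamma_j}(y)}$ differ by less than $1/j$ on $\pi(B(1,j))$. The later increments can be taken as small as we wish. So we may arrange that $\Gamma_j$ converges uniformly to a graph $\Gamma$, and that the same estimates hold with the rescalings of $\Gamma$ in place of those of $\Gamma_j$, and with $2/j$ in place of $1/j$.

Then $\Lip(\Gamma)\leq L$. The points lying in $O_j$ for infinitely many even $j$ and infinitely many odd $j$ form a set of measure at least $1/2$. At each of them $\Gamma$ has two different blow-ups.
\end{proof}

\subsection{Infinite fibers}

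\begin{proof}[Proof of {\rm(\ref{thm1}.i)}]
Let $k=2$ and suppose that some fiber is infinite. Being a real algebraic set, it contains a bounded smooth arc $A(s)$ with $B(s):=\frac{d}{ds}A(s)\neq0$. Let $U$ be a ball containing the closure of the arc, and let $f$ be quasiconvex on $U$. By Proposition~\ref{prop_criterion}, it suffices to show that $f(A(s))$ is constant.

Fix $s$ and write $B=B(s)$. Differentiating the class, we find that
$$\omega(e,e'):=\det(Be,A(s)e')+\det(A(s)e,Be')$$
belongs to $\cI$, say $\omega=\lambda\circ[\cdot,\cdot]$ with $\lambda\in\g_2^*$. For $v\in V$ we have $\omega(v,e)=\det(v,Be)$, so $\lambda\neq0$. Let $M$ be a small traceless $2\times2$ matrix and $A:=A(s)+MB$. On $E_A$ we have $A(s)=-MB$, and so
$$\omega(e,e')=-(\tr M)\det(Be,Be')=0,\qquad\forall e,e'\in E_A.$$
Thus $\lambda$, applied to the second-layer coordinate, is a homomorphism $\tau:W_A\to\R$.

Take $\gamma(t):=r(\cos t,\pm\sin t)$, with $r$ small. By \eqref{slope},
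$$A_{\gamma\circ\tau}=A-\det(\gamma(\tau),B\,\cdot\,)\,\gamma'(\tau)=A+\eps\,(I+R(\tau))B,\qquad\eps:=\mp r^2/2,$$
where $R(t)$ is a reflection of $V$, hence traceless, and has mean zero over a period. Moreover,
$$A+\eps(I+R)B=A(s+\eps)+(M+\eps R)B(s+\eps)+O(|\eps||M|+\eps^2).$$
The function $\hat f(s,M):=f(A(s)+MB(s))$, defined for small traceless $M$, is locally Lipschitz. By Lemma~\ref{lem_periodic},
$$\hat f(s,M)\leq\fint_0^{2\pi}\hat f(s+\eps,M+\eps R(t))\,dt+C(|\eps||M|+\eps^2),$$
with $C$ locally uniform. At a point of differentiability of $\hat f$, let $\eps\to0$ with both signs. We get $|\partial_s\hat f|\leq C|M|$ almost everywhere. Integrating in $s$ and letting $M\to0$ shows that $\hat f(\cdot,0)$ is constant.
\end{proof}

\section{Graphs with small constant over a Carnot subgroup}\label{sec5}

In this section we prove Theorem~\ref{thm2}. Let $W=W_{\bar A}$ be a Carnot subgroup, and let $\Gamma=\phi(Y)$ satisfy \eqref{small} with $\eps$ small. Constants $C$ depend only on $G,V,W$, and constants $C_N$ also depend on an integer $N\geq1$. In particular $\Lip(\Gamma)\leq C$.

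The assumption on $W$ enters only through Dorronsoro's inequality, proved for Heisenberg groups in \cite{FO} and for Carnot groups in \cite{Ryoo}. It states that
\begin{equation}\label{Dor}
\sum_{i\in\mathbb Z}4^i\int_W\Big(\inf_\ell\fint_{B_W(w,2^{-i})}|f-\ell|^2\Big)dw\leq C\int_W|d_Hf|^2,\qquad\forall f\in C^\infty_c(W),
\end{equation}
where $\ell$ ranges over the affine functions of $z$.

\subsection{Approximation at a given scale}
Give $Y$ the distance $d(\phi(y),\phi(y'))$, and denote its balls by $D(y,r)$. For $j\in\mathbb Z$ put
$$\beta_j(y):=2^j\min_\ell\Big(\fint_{D(y,2^{-j})}|\phi-\ell|^2\Big)^{1/2}\leq C\eps,$$
where $\ell$ ranges over the sections whose image is a plane. Let $\ell_{y,j}$ be the minimizer.

By the {\em $(y,j)$-chart} we mean that we apply $g\mapsto\delta_{2^j}(\phi(y)^{-1}g)$ and identify $Y$ with $W$. In this chart, sections are maps $W\to V$, planes are affine functions of $z$, and $|\phi(w)|\leq\eps\|w\|$. On bounded sets the distance of $Y$ differs from that of $W$ by $O(\eps)$. Let $B:=B_W(1,10)$.

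For each $j$, take a maximal $2^{-j}$-separated set $\{y_\alpha\}\subset Y$. In each $(y_\alpha,j)$-chart take the same smooth nonnegative bump function, equal to $1$ on $B_W(1,2)$ and supported in $B_W(1,3)$. Normalize these functions to a partition of unity $\{\theta_\alpha\}$, and set
$$\phi_j:=\sum_\alpha\theta_\alpha\,\ell_{y_\alpha,j}.$$
Let $A^j$ be the slope of this smooth section. For $e\in E_{\bar A}$, let $X^j_e$ be the vector field on $Y$ given by $X_e^j(y):=d\pi(X_e(\phi_j(y)))$. It is also the projection of the horizontal vector $e-A^je$, which is tangent to $\phi_j(Y)$. For a section written in a chart, this construction gives $X^j_e=X_{\Ad_{\phi_j}e}$.

\begin{lem}\label{lem_chart}
There is an integer $c$ with the following property. In the $(y,j)$-chart, put $\beta:=\beta_{j-c}(y)$ and $\ell:=\ell_{y,j-c}$, and let $A^\ell$ be the slope of $\ell$. Then
\begin{gather}
\|\phi_j-\ell\|_{C^2(B)}+\|\phi_{j+N}-\ell\|_{L^2(B)}+\|\phi-\ell\|_{L^2(B)}\leq C\beta,\label{E1}\\
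\|\phi_{j+N}-\ell\|_{C^1(B)}\leq C_N\beta.\label{E1b}
\end{gather}
Moreover, on $B$ we have $|A^j-\bar A|\leq C\eps$ and
\begin{gather}
|A^j-A^\ell|+|X^jA^j|+|\operatorname{div}X^j|\leq C\beta,\label{E2}\\
|A^{j+N}-A^j+X^j(\phi_{j+N}-\phi_j)|\leq C_N\beta^2.\label{E3}
\end{gather}
\end{lem}

\begin{proof}
Choose $c$ so that $D(y,2^{c-j})$ contains all the balls that contribute to $\phi_i$ on $B$, for $i\geq j$. On such a ball $D(y_\alpha,2^{-i})$, the function $\ell_{y_\alpha,i}-\ell$ is the orthogonal projection of $\phi-\ell$ onto the affine functions. Hence, in the $(y_\alpha,i)$-chart, all its norms on bounded sets are controlled by the $L^2$ norm of $\phi-\ell$ on that ball. The balls of one scale have bounded overlap. Transition maps between nearby charts of one scale come from a bounded subset of $G$, and so have bounded derivatives. This gives \eqref{E1} and \eqref{E1b}.

Since $\ell$ depends only on $z$, we have $X_{\Ad_ve}\ell=X_e\ell$ for all $v\in V$. So \eqref{slope} yields
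\begin{equation}\label{E4}
A^i-A^\ell=-X^i(\phi_i-\ell),\qquad\forall i.
\end{equation}
This gives the first two bounds in \eqref{E2}, and also $|A^j-\bar A|\leq C\eps$, because $|A^\ell-\bar A|\leq C\eps$. It gives \eqref{E3} as well, because $|X^{j+N}-X^j|\leq C_N\beta$. Finally, $X_e^j-X_e$ is a combination of left-invariant fields from $[\g,\g]$ whose coefficients are polynomials in $\phi_j$. These fields annihilate $\ell$, so $|\operatorname{div}X^j_e|\leq C\beta|e|$.
\end{proof}

Scaling back and integrating \eqref{E3} by parts, we obtain for $\chi\in C^\infty_c(Y)$
\begin{equation}\label{parts}
\Big|\int\chi\,(A^{j+N}-A^j)\,dy\Big|\leq C\int|X^j\chi|\,|\phi_{j+N}-\phi_j|\,dy+C_N\int|\chi|\,\beta_{j-c}^2\,dy.
\end{equation}

\subsection{A square estimate}
Fix a smooth function $\chi_0$ on $G$, comparable to $e^{-\|\cdot\|}$, with $|d_H\chi_0|\leq C\chi_0$. The measure $m:=(\chi_0\circ\phi)\,dy$ has mass at most $C$. Put
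$$b_j:=\int\beta_j^2\,dm,\qquad e_j:=\int|A^j-\bar A|^2\,dm.$$
Both sequences are bounded by $C$.

\begin{prop}\label{prop_square}
If $\eps$ is small enough, then $\sum_{j\geq0}b_j<\infty$.
\end{prop}

\begin{proof}
Let $j\geq0$ and $\Delta_j:=\int|A^{j+N}-A^j|^2\,dm$. Then
$$\Delta_j=e_{j+N}-e_j-2\int\langle A^j-\bar A,A^{j+N}-A^j\rangle\,dm.$$
In the last integral, replacing the weight $\chi_0\circ\phi$ by $\chi_0\circ\phi_j$ costs at most $C2^{-j}$. We apply \eqref{parts} to the components of $\chi=(\chi_0\circ\phi_j)(A^j-\bar A)$, which is allowed by the decay of $\chi_0$. We have
$$|\chi|\leq C\eps\,\chi_0\circ\phi,\qquad|X^j\chi|\leq C(1+2^j\beta_{j-c})\,\chi_0\circ\phi.$$
Moreover, $\int4^j|\phi_{j+N}-\phi_j|^2\,dm\leq Cb_{j-c}$ by \eqref{E1} and Fubini's theorem. Therefore
\begin{equation}\label{energy}
\Delta_j\leq e_{j+N}-e_j+(C+C_N\eps)\,b_{j-c}+C2^{-j}.
\end{equation}

Next we work in the $(y,j)$-chart, with $f:=\phi_{j+N}-\ell$. On $B$ we have $|X_e^{j+N}-X_e|\leq C_N\eps|e|$. So Lemma~\ref{lem_chart} and \eqref{E4} give
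$$\|f\|_{L^2(B)}+\|d_Hf\|_{L^2(B)}\leq C\|A^{j+N}-A^j\|_{L^2(B)}+(C+C_N\eps)\beta.$$
Apply \eqref{Dor} to the product of $f$ with a cut-off function that is supported in $B$ and equals $1$ on $B_W(1,5)$. If $\eps$ is small in terms of $N$, then for $0\leq i\leq N$ and $w\in B_W(1,2)$ the ball of $Y$ with center $w$ and radius $2^{-i}$ lies in $B_W(w,2^{1-i})$. The two balls have comparable measures. Writing $\phi=\ell+f+(\phi-\phi_{j+N})$, we obtain
$$\sum_{i=0}^N\int_{B_W(1,2)}\beta_{j+i}^2\leq C\int_B|A^{j+N}-A^j|^2+(C+C_N\eps)\beta^2+C4^N\int_B|\phi-\phi_{j+N}|^2.$$
We integrate in $y$ with respect to $m$, and we estimate the last term by \eqref{E1} at scale $j+N$. Together with \eqref{energy}, this gives
$$\sum_{i=j}^{j+N}b_i\leq C(e_{j+N}-e_j)+(C+C_N\eps)\,b_{j-c}+Cb_{j+N-c}+C2^{-j}.$$
Sum over $0\leq j\leq J$. The terms $e_j$ telescope, and the sequences $b_j$ and $e_j$ are bounded. Hence
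$$(N+1)\sum_{j=0}^Jb_j\leq(C+C_N\eps)\sum_{j=0}^Jb_j+C_N.$$
It suffices to fix $N>C+1$ and then to take $\eps$ small, with $C_N\eps\leq1$.
\end{proof}

\subsection{Convergence of the slopes}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{prop_square}, the functions $T_J:=\sum_{i\geq J}\beta_i^2$ are locally integrable and decrease to $0$ almost everywhere. Let $A^\infty$ be a weak$^*$ limit point of the bounded sequence $A^j$. Fix a Lebesgue point $y$ of $A^\infty$ and of every $T_J$, with $T_J(y)\to0$. Then
$$t_j:=\fint_{D(y,C2^{-j})}T_{j-c}\longrightarrow0.$$
Take a nonnegative $\chi_1\in C_c^\infty(B(1,1))$ with $\chi_1(1)>0$. For $i\geq j$ put
$$\chi(g):=2^{j(Q-k)}\chi_1\big(\delta_{2^j}(\phi(y)^{-1}g)\big),\qquad I_i:=\int_Y(\chi\circ\phi_i)\,\big(A^i-A^j(y)\big).$$
By \eqref{E2}, $|I_j|\leq C\beta_{j-c}(y)$. We also have $|\phi_{i+1}-\phi_i|\leq C2^{-i}\beta_{i-c}$ and $|d_H\chi|\leq C2^{j(Q-k+1)}$. So \eqref{parts}, with $N=1$, gives
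$$|I_{i+1}-I_i|\leq C\fint_{D(y,C2^{-j})}\big(2^{j-i}\beta_{i-c}+\beta_{i-c}^2\big).$$
Summing over $i\geq j$, we get
$$\Big|\int_Y(\chi\circ\phi)\,\big(A^\infty-A^j(y)\big)\Big|\leq C\big(\beta_{j-c}(y)+t_j^{1/2}+t_j\big)\longrightarrow0.$$
The integral of $\chi\circ\phi$ is bounded below, so $A^j(y)\to A^\infty(y)$. By \eqref{E2}, the slopes of the planes $\ell_{y,j}$ have the same limit. Since $\beta_j(y)\to0$, every blow-up at $y$ is $W_{A^\infty(y)}$.
\end{proof}

\section{Applications to particular groups}\label{sec6}

\subsection{The two obstructions in codimension two}

\begin{proof}[Proof of Corollary~\ref{cor1}]
(\ref{cor1}.i). In $\HH^1\times\R$, the space $\cI$ is spanned by $dx\wedge dy$, and one of $dx,dy$ is nonzero on $V$. By Lemma~\ref{lem_finite}(i), some fiber is infinite. The failure in this group is due to \cite{JNGV}.

In $\HH^1_\CC$ we have $\g_1=\CC^2$, with coordinates $(\zeta_1,\zeta_2)$, and $\cI$ is spanned by the real and imaginary parts of $d\zeta_1\wedge d\zeta_2$. Two-dimensional horizontal subgroups are complex lines. Up to an automorphism, $V=\{\zeta_2=0\}\simeq\CC$. The slopes are $A=\theta+b\,d\bar\zeta_2$, where $\theta=d\zeta_1+a\,d\zeta_2$ and $a,b\in\CC$. We compute
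$$A_1\wedge A_2=\tfrac i2A\wedge\overline A\equiv\tfrac i2\big(\theta\wedge\bar\theta-|b|^2d\zeta_2\wedge d\bar\zeta_2\big)\mod\cI.$$
So the class depends only on $a$ and $|b|$, and the fibers with $b\neq0$ are circles. In both groups we conclude by (\ref{thm1}.i).

(\ref{cor1}.ii). Suppose that the fiber of $[A]$ is infinite. Then the decomposable forms in the complex projective space $\mathbb P(\CC\,A_1\wedge A_2\oplus\cI_\CC)$ form a variety of positive dimension. It meets the hyperplane $\mathbb P(\cI_\CC)$. So there are complex covectors $a,b$ and a linear map $\lambda:\g_2\to\CC$ with $0\neq a\wedge b=\lambda\circ[\cdot,\cdot]$.

If $a,b,\bar a,\bar b$ are linearly independent, then $(a,b,\lambda)$ maps $G$ onto $\HH^1_\CC$. Otherwise the span of $a,b$ contains a nonzero real covector. Taking the real or the imaginary part, we find a nonzero real decomposable form in $\cI$, hence a quotient $\HH^1$. Since $[V,V]=0$, we have $\dim\g_1\geq3$, so $\HH^1\times\R$ is also a quotient. Both cases are excluded by assumption. Thus all fibers are finite, and (\ref{thm1}.ii) applies.
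\end{proof}

\subsection{Carnot complements in codimension at most two}

\begin{proof}[Proof of {\rm(\ref{thm3}.i)}]
Let $k=2$. Condition \eqref{third} is clear. The differential of the map \eqref{class} at $A$ sends $B$ to $B_1\wedge A_2+A_1\wedge B_2$ modulo $\cI$. This form vanishes on $E_A$. Since $[E_A,E_A]=\g_2$, it lies in $\cI$ only if it is zero, that is, only if $B=0$. So the fibers are discrete algebraic sets, hence finite, and (\ref{thm1}.ii) applies. If $k=1$, apply this to $\Gamma\times\{0\}$ and the pair $(G\times\R,V\times\R)$, whose complements are again Carnot subgroups.
\end{proof}

\subsection{A counterexample in codimension three}
We now prove (\ref{thm3}.ii). Taking products with $\R^{k-3}$, it suffices to treat $k=3$. The idea is the following. Rank-one convexity pushes each of the three rows of a slope towards one of two subspaces. Two rows must end up near the same subspace, and then a vertical oscillation pulls both of them back.

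Let $V=\R^3$ and $E=E'\oplus E''$, where $E'=E''=\R^{20}$ are identified with their duals. We view $E'\wedge E''$ as the space of $20\times20$ matrices. Those of rank at most $4$ form a cone of codimension $256$. So we can fix a subspace $Z_0\subset E'\wedge E''$ of dimension $240$ that meets this cone only at $0$. For a linear map $S:Z_0\to E\wedge V$, we define a Carnot group $G_S$ of step two by
$$\g_1:=E\oplus V,\qquad\g_2:=\Lambda^2\g_1/Z,\qquad Z:=\Lambda^2V\oplus\{\zeta+S\zeta:\zeta\in Z_0\},$$
with the bracket induced by the wedge product. Then $V$ is a horizontal subgroup.

\begin{lem}\label{lem_generic}
For almost every $S$, all complements of $V$ in $G_S$ are Carnot subgroups.
\end{lem}

\begin{proof}
For every slope $A$ we have $\Lambda^2\g_1=\Lambda^2E_A\oplus(E\wedge V)\oplus\Lambda^2V$. Let $R_A:Z_0\to E\wedge V$ be the projection onto the middle summand. Then $[E_A,E_A]=\g_2$ if and only if $S+R_A$ is onto. The linear maps $\R^{240}\to\R^{120}$ that are not onto form an algebraic set of codimension $121$, while $\dim\cA=120$. So the exceptional maps $S$ form a null set.
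\end{proof}

We describe a slope $A$ by its rows $c_i:=A_i|_E=(c_i',c_i'')$, for $i=1,2,3$. For small $\eta>0$ put $\langle x\rangle:=(\eta^2+|x|^2)^{1/2}$ and
$$\varrho(c):=\log(1+\langle c'\rangle)+\log(1+\langle c''\rangle),\qquad U:=\{A:\varrho(c_i)<1\text{ for }i=1,2,3\}.$$
The set $U$ is open and bounded, uniformly in $\eta$. Let $A^0$ be the slope whose rows are zero.

\begin{prop}\label{prop_max}
If $\eta$ is small enough and $|S|\leq\eta^{2/3}$, then every quasiconvex function $f$ on $U$ attains its maximum at $A^0$.
\end{prop}

\begin{proof}
Constants in this proof are independent of $\eta$ and $S$. Let $\vartheta$ be a smooth function on $(-\infty,1)$ that vanishes up to $1/2$, has positive derivative afterwards, and tends to $\infty$ at $1$. Put $\Phi(A):=\sum_i\vartheta(\varrho(c_i))$. For $\eps>0$, the function $f-\eps\Phi$ has a maximum point $A\in U$. We show that $A^0$ is also a maximum point. Letting $\eps\to0$ then proves the proposition.

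{\em Step 1: position of the rows.} Suppose that $\varrho(c_i)\leq1/2$, and replace $c_i$ by $tc_i$. As a function of $t$, $f$ is convex on a neighborhood of $[0,1]$, and it is at most $f(A)+o(|t-1|)$ near $t=1$. So it is minimal at $t=1$, and we still have a maximum point of $f-\eps\Phi$ for $t=0$. Hence we may assume that each row is zero or satisfies $\varrho(c_i)>1/2$. We suppose that some row is nonzero and look for a contradiction.

The second derivative of $t\mapsto\log(1+\langle t\rangle)$ has the sign of $\eta^2(1+\langle t\rangle)-t^2\langle t\rangle$. It is negative when $t\geq2\eta^{2/3}$ and $1+\langle t\rangle<3$. Suppose that both $|c_i'|$ and $|c_i''|$ are at least $2\eta^{2/3}$. Then the Hessian of $\varrho$ at $c_i$ is negative definite on the span of $(c_i',0)$ and $(0,c_i'')$. This span contains a nonzero vector annihilated by $d\varrho$. Moving the $i$-th row in this direction, $\Phi$ is strictly concave while $f$ is convex. This is impossible at a maximum of $f-\eps\Phi$.

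So each nonzero row has one component of norm less than $2\eta^{2/3}$. For small $\eta$, the other component has norm at least $1/2$. There are three rows. After renumbering them, and possibly exchanging the roles of $E'$ and $E''$, we therefore have
\begin{equation}\label{rows}
|c_1''|,\,|c_2''|\leq2\eta^{2/3},\qquad|c_1'|\geq\tfrac12,\qquad c_2=0\ \text{ or }\ |c_2'|\geq\tfrac12.
\end{equation}

{\em Step 2: choice of a vertical frequency.} Take $2$-planes $\Pi'\subset E'$ containing $c_1',c_2'$ and $\Pi''\subset E''$ containing $c_1'',c_2''$. Take their orthogonal complements in $E'$ and $E''$, respectively. A matrix annihilated by all forms in $\Pi'^\perp\wedge\Pi''^\perp$ has rank at most $4$. So every linear functional on $Z_0$ is the restriction of some $\sigma\in\Pi'^\perp\wedge\Pi''^\perp$. By compactness of the Grassmannians, $|\sigma|$ can be bounded by $C$ times the norm of the functional.

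We regard forms on $E$ as forms on $\g_1/V$, and put
$$\omega:=A_1\wedge c_2'-A_2\wedge c_1'+\sigma.$$
This form vanishes on $\Lambda^2V$, and for $\zeta\in Z_0$ we have
$$\omega(\zeta+S\zeta)=\sigma(\zeta)+(c_1''\wedge c_2'-c_2''\wedge c_1')(\zeta)+(A_1\wedge c_2'-A_2\wedge c_1')(S\zeta).$$
By \eqref{rows}, we can choose $\sigma$ with $|\sigma|\leq C\eta^{2/3}$ so that $\omega|_Z=0$. Then $\omega=\lambda\circ[\cdot,\cdot]$ for some nonzero $\lambda\in\g_2^*$. Identifying $E_A$ with $E$ by the projection along $V$, we have
\begin{equation}\label{omega}
\omega|_{E_A}=\sigma,\qquad\omega(v_1,\cdot)=c_2',\qquad\omega(v_2,\cdot)=-c_1'.
\end{equation}

{\em Step 3: second variation.} We have $f-f(A)\leq\eps(\Phi-\Phi(A))$. So \eqref{qc} gives $\int(\Phi(A_{t\psi})-\Phi(A))\,dy\geq0$ for $\psi\in C^\infty_c(W_A;V)$ and small $t$. By \eqref{slope}, $A_{t\psi}=A-t\,d_H\psi-t^2X_{[\psi,\cdot]}\psi$. The term of first order in $t$ has integral zero, and therefore
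\begin{equation}\label{second}
\int_{W_A}\Big(\tfrac12\Phi''(A)(d_H\psi,d_H\psi)-\Phi'(A)\big(X_{[\psi,\cdot]}\psi\big)\Big)\geq0.
\end{equation}
By approximation, this holds for Schwartz functions $\psi$ too.

Use exponential coordinates $(x,t)\in E\times\g_2$ on $W_A$. Take $\psi_3=0$ and
$$\psi_1+i\psi_2=u(x)\,e^{i\lambda(t)}\,R^{-\dim\g_2/2}\chi(t/R),$$
where $u$ and $\chi$ are real Schwartz functions of unit $L^2$ norm. Let $R\to\infty$. Then $\int\psi_1^2$ and $\int\psi_2^2$ tend to $1/2$, and $\int\psi_1\psi_2$ tends to $0$. Up to an error that tends to $0$ in $L^1$, we have $X_{[\psi,e]}\psi=\omega(\psi,e)(-\psi_2,\psi_1,0)$. By \eqref{omega}, the rows of $\int X_{[\psi,\cdot]}\psi$ therefore tend to $\frac12c_1'$, $\frac12c_2'$, and $0$. If $|c'|\geq1/2$, then $d\varrho(c)(c',0)\geq1/4$. Hence
\begin{equation}\label{drift}
\lim_{R\to\infty}\int\Phi'(A)\big(X_{[\psi,\cdot]}\psi\big)\geq\frac K8,\qquad K:=\vartheta'(\varrho(c_1))+\vartheta'(\varrho(c_2))>0.
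\end{equation}

For the other term in \eqref{second}, we have
$$\lim_{R\to\infty}\int|X_e\psi|^2=q(e):=\int_E\Big(|\partial_eu|^2+\tfrac14\sigma(x,e)^2u^2\Big)dx.$$
In suitable orthonormal coordinates on $E'$ and $E''$ we can write $\sigma=\sum_l\sigma_l\,dx_l'\wedge dx_l''$, with $\sigma_l>0$. Let $x^0$ be the component of $x$ in $\ker\sigma$. We choose $u$ proportional to
$$\exp\Big(-\frac14\sum_l\sigma_l\big(\eta^{-1/2}(x_l')^2+\eta^{1/2}(x_l'')^2\big)-\nu|x^0|^2\Big),\qquad\nu>0.$$
A Gaussian integration gives $q(\partial_{x_l'})=\frac12\eta^{-1/2}\sigma_l$ and $q(\partial_{x_l''})=\frac12\eta^{1/2}\sigma_l$. On $\ker\sigma$ we have $q\to0$ as $\nu\to0$.

For $i=1,2$, the gradient $e_i:=\nabla\varrho(c_i)$ lies in $\Pi'\oplus\Pi''\subset\ker\sigma$. The Hessian of $\log(1+\langle x\rangle)$ is at most $1/\langle x\rangle$ times the identity. So \eqref{rows} gives
$$\Phi''(A)(d_H\psi,d_H\psi)\leq K\Big(2\big|d_H\psi|_{E'}\big|^2+\eta^{-1}\big|d_H\psi|_{E''}\big|^2\Big)+\sum_{i=1}^2|\vartheta''(\varrho(c_i))|\,|X_{e_i}\psi|^2.$$
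We integrate, let $R\to\infty$, and then let $\nu\to0$. The last sum disappears, and the rest is at most $CK\eta^{-1/2}|\sigma|\leq CK\eta^{1/6}$. Comparing with \eqref{second} and \eqref{drift}, we get $1/8\leq C\eta^{1/6}$. This is false for small $\eta$.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{thm3}.ii)}]
Fix $\eta$ as in Proposition~\ref{prop_max}, and then $S$ as in Lemma~\ref{lem_generic} with $|S|\leq\eta^{2/3}$. Fix an open segment in $U$ through $A^0$ whose direction has rank one. Every quasiconvex function on $U$ is convex on this segment and maximal at $A^0$, hence constant on it. By Proposition~\ref{prop_criterion}, the pair $(G_S,V)$ does not have the Rademacher property.
\end{proof}

\end{document}
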